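\documentclass[a4paper,11pt,english]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{babel}

\newtheorem{thm}{Theorem}
\newtheorem*{main}{Main Theorem}
\newtheorem{quest}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\title{On Perucca's theorem on detecting linear dependence: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G=A\times T$, where $A$ is an abelian variety and $T$ is a torus over a number field $K$. Consider a rational point $R$ which lies, modulo almost every prime, in the group $\Lambda$ generated by rational points $P_1,\ldots,P_s$. Perucca proved that a bounded multiple of $R$ lies in $\End_K G\cdot\Lambda$, and that $R$ lies in $\Lambda$ if $\Lambda$ is cyclic, free over $\End_K G$, or generated by points linearly independent over $\End_K G$. We derive all four statements from one observation: the Zariski closure of the multiples of $(P_1,\ldots,P_s,R)$ is the graph of a homomorphism. No result on the support problem is used, and the bound we obtain is explicit and independent of the rank of $\Lambda$.
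\end{abstract}

\section{Introduction}

Throughout, $K$ is a number field and $G=A\times T$, where $A$ is an abelian variety and $T$ is a torus, both over $K$. We put $E=\End_K G$. To detect linear dependence is to decide, from reductions alone, whether a rational point lies in a given subgroup.

\begin{quest}\label{question}
Consider a finitely generated subgroup $\Lambda\subseteq G(K)$ and a point $R\in G(K)$ such that
\begin{equation}\tag{LD}\label{LD}
(R\bmod\mathfrak p)\in(\Lambda\bmod\mathfrak p)\quad\text{for all but finitely many primes $\mathfrak p$ of $K$.}
\end{equation}
When can one conclude that $R\in\Lambda$?
\end{quest}

We give a short proof of the following answer, due to Perucca \cite[Theorems 7, 9 and 11]{Perucca}.

\begin{main}
Assume \eqref{LD}.
\begin{enumerate}
\item[(i)] We have $mR\in E\cdot\Lambda$ for a positive integer $m$ determined by $G$ and $K$.
\item[(ii)] If $\Lambda$ is a free left $E$-submodule of $G(K)$, then $R\in\Lambda$.
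\item[(iii)] If the group $\Lambda$ is generated by $E$-linearly independent points, then $R\in\Lambda$.
\item[(iv)] If $\Lambda$ is cyclic, then $R\in\Lambda$.
\end{enumerate}
\end{main}

In \cite{Perucca} the integer $m$ may also depend on the rank of $\Lambda$, so (i) is slightly stronger than the original statement when $T\neq0$.

Question~\ref{question} was raised by Gajda and, independently, by Kowalski; see \cite{survey} for a survey. The main related results are these.
\begin{itemize}
\item Condition \eqref{LD} implies $R\in\Lambda$ for the multiplicative group (Schinzel \cite{Schinzel}) and for geometrically simple abelian varieties (Jossen \cite{Jossen}). For abelian varieties with commutative endomorphism ring it does so up to a torsion point (Weston \cite{Weston}).
\item The implication fails for some powers of elliptic curves (Jossen and Perucca \cite{JP}, Banaszak and Kraso\'n \cite{BK}).
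\item For abelian varieties, and when $R$ generates a free $E$-module, (ii) is due to Gajda and G\'ornisiewicz \cite{GG} and (iii) to Banaszak \cite{Banaszak}. Kowalski \cite{Kowalski} proved (iv) for elliptic curves.
\item In \cite{Perucca}, parts (i) and (ii) come from an $\ell$-adic version of Larsen's support theorem \cite{Larsen} and two refinements of it \cite[Main Theorem, Propositions 9 and 10]{two}. These rely on \cite{order}, on Bertrand's uniform version of Poincar\'e reducibility, and on McQuillan's bound for numbers of connected components. Part (iii) then needs a further choice of primes. Part (iv) is deduced from (iii) up to a torsion point, which is removed by three more choices of primes.
\end{itemize}

In our proof primes are chosen only once. Let $P$ be a tuple of generators of $\Lambda$ and let $H$ be the Zariski closure of $\ZZ\cdot(P,R)$. Each point of $H$ of prime power order is congruent to a multiple of $(P,R)$ modulo infinitely many primes, so it inherits a linear relation from \eqref{LD}. This forces $H$ to be the graph of a homomorphism $\phi$ (Theorem~\ref{graph}). We work with all of $H$, connected or not, so the equality $R=\phi(P)$ is exact: there is no denominator to clear and no torsion point to remove. The four assertions then follow by linear algebra.

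The statement on primes (Theorem~\ref{primes}) is known, but we prove it in full. Besides textbook material, including the theorems of Mordell--Weil, Dirichlet and Chebotarev, we quote only one theorem of Faltings and one of Bogomolov. Both also underlie the original proof.

\section{Preliminaries}\label{prelim}

Points of algebraic groups are taken over $\bar K$ unless a field is specified. The identity component of an algebraic group $H$ is written $H^0$. For a point $Q$ of $G$, or of a power of $G$, we write $G_Q$ for the Zariski closure of $\ZZ Q$. It is the smallest algebraic subgroup containing $Q$, and it is defined over any field of definition of $Q$.

A connected algebraic group which is both complete and affine is trivial. Hence all homomorphisms between abelian varieties and tori vanish, and $E=\End_KA\times\End_KT$. This ring is a free $\ZZ$-module of finite rank. The algebra $E\otimes\QQ$ is semisimple, by Poincar\'e reducibility for $A$ and Maschke's theorem for the character group of $T$.

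\begin{lem}\label{subgroups}
Let $H$ be an algebraic $K$-subgroup of $G$. Then $H^0=A'\times T'$ for an abelian subvariety $A'\subseteq A$ and a subtorus $T'\subseteq T$. Moreover $H^0$ is the image of a $K$-endomorphism of $G$, and the torsion points of $H$ are Zariski dense in $H$.
\end{lem}
\begin{proof}
The first assertion is Goursat's argument, as in \cite[Proposition 5]{order}. Let $A'$ and $T'$ be the projections of $H^0$. The group $(A'\times T')/H^0$ is a quotient both of $A'$ and of $T'$, so it is trivial. The second assertion now follows from the theorems of Poincar\'e and Maschke. Finally, torsion points are dense in $A'\times T'$, and every component of $H$ contains a torsion point because $H^0$ is divisible.
\end{proof}

Reductions are taken with respect to a model over a ring of $S$-integers. After omitting finitely many primes, any given points and homomorphisms can be reduced. For a given $n$, and over a field where $G[n]$ is rational, we may also assume that reduction maps $G[n]$ bijectively onto the geometric $n$-torsion of the reduced group.

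We now state the two quoted theorems. Let $A'\neq0$ be an abelian variety over a number field $L$, let $\ell$ be a prime number, and put $\Gamma=\Gal(\bar L/L)$ and $V_\ell A'=T_\ell A'\otimes_{\ZZ_\ell}\QQ_\ell$.
\begin{itemize}
\item \emph{Faltings} \cite[S\"atze 3 and 4]{Faltings}: the $\Gamma$-module $V_\ell A'$ is semisimple, and its endomorphism algebra is $\End_LA'\otimes\QQ_\ell$.
\item \emph{Bogomolov} \cite[Corollaire 1]{Bogomolov}: the image of $\Gamma$ in the automorphism group of $T_\ell A'$ contains an open subgroup of the scalars $\ZZ_\ell^\times$.
\end{itemize}

\section{A result on the reductions of a point}

The next theorem is a form of results by Khare and Prasad \cite[Lemma 5]{KP}, Pink \cite[Theorem 4.1]{Pink} and Perucca (\cite[Theorem 7]{order}, \cite{reduction}). Its proof is a condensed version of their method and of Ribet's Kummer theory \cite{Ribet}. The computation with a central element is the one behind Sah's lemma.

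\begin{thm}\label{primes}
Let $Q\in G(K)$, and let $X\in G_Q$ have order a power of a prime number $\ell$. There is a finite extension $L$ of $K$ with $X\in G(L)$ such that $(X\bmod\mathfrak q)$ is a multiple of $(Q\bmod\mathfrak q)$ for infinitely many primes $\mathfrak q$ of $L$.
\end{thm}

\begin{lem}\label{kummer}
Let $B=A'\times\mathbb G_m^r$, where $A'$ is an abelian variety over a number field $L$, and let $Z\in B(L)$ generate a Zariski dense subgroup. Choose points $Z_n\in B$ with $Z_0=Z$ and $\ell Z_{n+1}=Z_n$. Then some $\sigma\in\Gamma=\Gal(\bar L/L)$ fixes every $Z_n$ but only finitely many points of $B[\ell^\infty]$.
\end{lem}
\begin{proof}
Put $\mathcal E=\End_LB\otimes\ZZ_\ell$ and consider the continuous cocycle
$$\xi:\Gamma\to T_\ell B,\qquad \xi(\sigma)=(\sigma Z_n-Z_n)_n,\qquad \xi(\sigma\tau)=\xi(\sigma)+\sigma\xi(\tau).$$

\emph{First step: if $g\in\mathcal E$ is non-zero, then $g\circ\xi$ is not a coboundary.}
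Choose a finite set $S$ of primes such that $Z$ lies in $M=A'(L)\times(\mathcal O_{L,S}^\times)^r$. The group $M$ is finitely generated and stable under $\End_LB$, and $B(L)/M$ is torsion-free. The class of $g\circ\xi$ is the image of $g$ under
$$\mathcal E\longrightarrow M\otimes\ZZ_\ell=\varprojlim M/\ell^nM\longrightarrow\varprojlim B(L)/\ell^nB(L)\longrightarrow\varprojlim H^1(\Gamma,B[\ell^n]).$$
The first arrow is evaluation at $Z$; it is injective because $\ZZ Z$ is dense and $\ZZ_\ell$ is flat over $\ZZ$. The second is injective because $B(L)/M$ is torsion-free, and the third by the Kummer sequence.

\emph{Second step: a central element.}
There are $\gamma\in\Gamma$ and $\lambda\in\ZZ_\ell^\times$ of infinite order such that $\gamma$ acts as $\lambda$ on $T_\ell A'$ and as $\lambda^2$ on $T_\ell\mathbb G_m$. If $A'\neq0$ this follows from Bogomolov's theorem and the Weil pairing of a polarization. If $A'=0$ it holds because the cyclotomic character has open image. Since $\lambda\neq\lambda^2$, every $\Gamma$-endomorphism of $V_\ell B=V_\ell A'\oplus\QQ_\ell(1)^r$ preserves both summands. So by Faltings' theorem $V_\ell B$ is semisimple, with endomorphism algebra $\mathcal E[1/\ell]$. Note that $\gamma-1$ acts on $V_\ell B$ bijectively, as the element $(\lambda-1,\lambda^2-1)$ of $\mathcal E$.

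\emph{Third step: if $\Delta$ is the kernel of the action of $\Gamma$ on $T_\ell B$, then $N=\xi(\Delta)$ has finite index in $T_\ell B$.}
On $\Delta$ the map $\xi$ is a continuous homomorphism, and $\xi(\sigma\tau\sigma^{-1})=\sigma\xi(\tau)$ for $\sigma\in\Gamma$, $\tau\in\Delta$. Thus $N$ is a $\Gamma$-stable $\ZZ_\ell$-submodule. If its index is infinite, the second step provides a non-zero $f\in\mathcal E$ with $f(N)=0$. For every $\sigma\in\Gamma$ we have $\gamma\sigma\in\Delta\sigma\gamma$, whence
$$(\gamma-1)\xi(\sigma)-(\sigma-1)\xi(\gamma)=\xi(\gamma\sigma)-\xi(\sigma\gamma)\in N.$$
Applying $f$, we see that the non-zero element $g=f\circ(\gamma-1)$ of $\mathcal E$ satisfies $g\xi(\sigma)=(\sigma-1)f\xi(\gamma)$ for all $\sigma$. This contradicts the first step.

\emph{Conclusion.}
As $T_\ell B/N$ is finite, there are $i,j\geq1$ such that $\xi(\gamma^{i+j})-\xi(\gamma^i)=\gamma^i\xi(\gamma^j)$ lies in $N$. Then $\xi(\gamma^j)\in N$, so $\xi(\gamma^j)=-\xi(\tau)$ for some $\tau\in\Delta$. The element $\sigma=\tau\gamma^j$ satisfies $\xi(\sigma)=0$, and its fixed points in $B[\ell^\infty]$ are killed by $\lambda^{2j}-1\neq0$.
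\end{proof}

\begin{proof}[Proof of Theorem~\ref{primes}]
Put $B=G_Q^0$. Every component of $G_Q$ contains a positive multiple of $Q$, so $Z=kQ-X$ lies in $B$ for some $k\geq1$. The group $G_Z$ contains a positive multiple of $Q$, hence has finite index in $G_Q$. Since $G_Z\subseteq B$, we get $G_Z=B$.

By Lemma~\ref{subgroups} we can choose $L$ so that $X\in G(L)$ and $B\simeq A'\times\mathbb G_m^r$ over $L$. Take $Z_n$ and $\sigma$ as in Lemma~\ref{kummer}, and take $c$ such that $\sigma$ fixes no point of $B$ of order $\ell^{c+1}$. The field $F=L(B[\ell^{c+1}],Z_c)$ is finite and Galois over $L$. By Chebotarev's theorem, $\sigma|_F$ is the Frobenius of infinitely many primes $\mathfrak w$ of $F$. Let $\mathfrak q$ be the prime of $L$ below $\mathfrak w$, with residue field $\kappa$.

For almost all such $\mathfrak w$, the finite group $B(\kappa)$ contains $(Z_c\bmod\mathfrak w)$ and has no point of order $\ell^{c+1}$. Therefore the reduction of $Z=\ell^cZ_c$ has order prime to $\ell$. Let $n$ be divisible by this order and congruent to $1$ modulo the order of $X$. Then $nkQ=nZ+nX\equiv X\pmod{\mathfrak q}$.
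\end{proof}

\section{A refinement of a result by Khare and Prasad}

The following theorem is the only place where we use \eqref{LD}. For connected $G_P$, the existence of $\phi$ also follows from \cite[Proposition 9]{two}, which generalizes \cite[Theorem 1]{KP}. There it is obtained from the support theorem by removing denominators one prime at a time.

\begin{thm}\label{graph}
Assume \eqref{LD}. Let $P_1,\ldots,P_s$ generate the group $\Lambda$, and put $P=(P_1,\ldots,P_s)\in G^s(K)$. There is a $K$-homomorphism $\phi:G_P\to G$ such that $\phi(P)=R$ and
\begin{equation}\label{relation}
\phi(X)\in\ZZ X_1+\cdots+\ZZ X_s\quad\text{for every torsion point $X=(X_1,\ldots,X_s)$ of $G_P$.}
\end{equation}
\end{thm}
\begin{proof}
Put $Q=(P,R)\in G^{s+1}(K)$. We claim that every torsion point $(X_1,\ldots,X_s,Y)$ of $G_Q$ satisfies $Y\in\sum\ZZ X_i$. A torsion point is the sum of its primary components, and these are multiples of it. So we may suppose that its order is a prime power. Theorem~\ref{primes}, applied to $G^{s+1}$, gives infinitely many primes $\mathfrak q$ modulo which our point is a multiple of $Q$. By \eqref{LD} we can pick one of them for which $R\equiv\sum a_iP_i\pmod{\mathfrak q}$ with $a_i\in\ZZ$, and for which reduction is injective on the finite group generated by $X_1,\ldots,X_s,Y$. Then $Y\equiv\sum a_iX_i\pmod{\mathfrak q}$, and hence $Y=\sum a_iX_i$.

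By the claim, the kernel of the projection $G_Q\to G_P$ has no non-zero torsion point, so it is trivial by Lemma~\ref{subgroups}. The image is a closed subgroup containing $P$, so it is $G_P$. As the characteristic is zero, the projection is a $K$-isomorphism. Thus $G_Q$ is the graph of a $K$-homomorphism $\phi:G_P\to G$. We have $\phi(P)=R$, and \eqref{relation} restates the claim.
\end{proof}

\section{An application to modules over the endomorphism ring}

Here we prove parts (i) and (ii) of the Main Theorem. For $a\in E\otimes\QQ$, let $\Tr(a)$ be the trace of left multiplication by $a$ on $E\otimes\QQ$. The symmetric form $\Tr(ab)$ is non-degenerate, since this $\QQ$-algebra is semisimple. Fix a $\ZZ$-basis $(x_j)$ of $E$, the dual basis $(y_j)$ of $E\otimes\QQ$, and an integer $e\geq1$ with $ey_j\in E$ for all $j$. For instance, $e=|\det(\Tr(x_ix_j))|$ will do. Let $w$ be the exponent of the finite group $G(K)_{\mathrm{tors}}$.

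\begin{thm}\label{modules}
Assume \eqref{LD}. Then $ewR\in E\cdot\Lambda$. If $\Lambda$ is a free left $E$-submodule of $G(K)$, then $R\in\Lambda$.
\end{thm}

We need a uniform version of Poincar\'e reducibility. For a fixed abelian variety such a statement is due to Bertrand (see \cite[Lemma 6]{two}). We treat all powers of $G$ at once by Maschke's averaging, in the form used for orders by Higman \cite{Higman}.

\begin{lem}\label{projector}
For every $s$ and every connected algebraic $K$-subgroup $B$ of $G^s$, there is a $K$-homomorphism $u:G^s\to B$ whose restriction to $B$ is multiplication by $e$.
\end{lem}
\begin{proof}
For $a\in E$ put $c_{jk}=\Tr(ax_jy_k)$. By duality,
\begin{equation}\label{dual}
ax_j=\sum_kc_{jk}x_k,\qquad y_ka=\sum_jc_{jk}y_j.
\end{equation}
The first formula shows that $c_{jk}\in\ZZ$ and that $\Tr(a)=\sum_jc_{jj}=\Tr(a\sum_jx_jy_j)$. Since $a$ is arbitrary, $\sum_jx_jy_j=1$.

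The right $E$-module $\Hom_K(G,G^s)$ is free on the coordinate inclusions $\iota_1,\ldots,\iota_s$. Its quotient by the submodule $J=\Hom_K(G,B)$ is a torsion-free group, because $f$ and $nf$ have the same image for $n\neq0$. So there is a $\ZZ$-linear projection $p$ of $\Hom_K(G,G^s)$ onto $J$. Define
$$\bar p(f)=\sum_jp(fx_j)\,(ey_j)\in J.$$
By \eqref{dual}, both $\bar p(fa)$ and $\bar p(f)a$ equal $\sum_{j,k}c_{jk}\,p(fx_k)(ey_j)$, so $\bar p$ is $E$-linear. Hence $\bar p(f)=u\circ f$ for all $f$, where $u:G^s\to B$ is defined by $u\circ\iota_i=\bar p(\iota_i)$. For $f\in J$ we get $u\circ f=\sum_jfx_j(ey_j)=ef$. This suffices, because the images of the elements of $J$ generate $B$, by Lemma~\ref{subgroups} applied to $G^s$.
\end{proof}

Given any $P\in G^s(K)$, apply the lemma to $B=G_P^0$. A positive multiple of $P$ lies in $B$, so $eP-u(P)$ is a torsion point of $G^s(K)$. Thus
\begin{equation}\label{ew}
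ewP=w\,u(P).
\end{equation}
If the coordinates of $P$ are $E$-linearly independent, then \eqref{ew} forces $wu=[ew]$ as endomorphisms of $G^s$, so $u$ is onto $G^s$. We recover the familiar fact that
\begin{equation}\label{independent}
G_P=G^s\quad\text{if the coordinates of $P$ are $E$-linearly independent.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{modules}]
Take $P$ and $\phi$ as in Theorem~\ref{graph}. Applying $\phi$ to \eqref{ew} gives $ewR=w(\phi\circ u)(P)$. This point lies in $E\cdot\Lambda$, since $\phi\circ u\in\Hom_K(G^s,G)=E^s$.

Now let $\Lambda$ be a free $E$-module, and let the coordinates of $P'\in G^r(K)$ form a basis. Then $P=\theta(P')$ for some $K$-homomorphism $\theta:G^r\to G^s$. By \eqref{independent} we have $\theta(G^r)=\theta(G_{P'})\subseteq G_P$. So $\phi\circ\theta\in\Hom_K(G^r,G)$, and $R=(\phi\circ\theta)(P')\in\Lambda$.
\end{proof}

\section{On the cases of Banaszak and Kowalski}

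It remains to prove parts (iii) and (iv) of the Main Theorem.

\begin{thm}\label{groups}
Assume \eqref{LD}. If the group $\Lambda$ is cyclic, or is generated by $E$-linearly independent points, then $R\in\Lambda$.
\end{thm}

For $H=G$, the lemma below is contained in \cite[Lemma 6]{Perucca} and goes back to \cite{Banaszak}. Allowing $H$ to be disconnected is what makes the cyclic case immediate.

\begin{lem}\label{scalar}
Let $H$ be an algebraic $K$-subgroup of $G$, and let $\phi:H\to G$ be a homomorphism with $\phi(X)\in\ZZ X$ for every torsion point $X$ of $H$. Then $\phi$ is multiplication by an integer.
\end{lem}
\begin{proof}
For $n\geq1$ write $H[n]=\ZZ X\oplus D$, where $X$ has maximal order in $H[n]$, and let $\phi(X)=a_nX$. For $Y\in D$ we have $\phi(Y)\in D$, and $\phi(X+Y)=b(X+Y)$ for some integer $b$. Hence $bX=a_nX$ and $\phi(Y)=bY$. The order of $Y$ divides that of $X$, so $\phi(Y)=a_nY$. Thus $\phi$ acts as $a_n$ on $H[n]$. This settles the case of finite $H$.

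Let $H$ be infinite. By the density of torsion points, $\phi$ maps $H$ into $H$, and so $H^0$ into $H^0$. Embed $\bar K$ in $\mathbb C$. Then $\phi$ acts by an integer matrix on the non-zero lattice $\Pi=H_1(H^0(\mathbb C),\ZZ)$, compatibly with the isomorphisms $\Pi/n\Pi\simeq H^0[n]$. If $a$ is a diagonal entry of this matrix, then $a\equiv a_n\pmod n$ for every $n$. So $\phi$ agrees with $[a]$ on all torsion points of $H$, and therefore on $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
Apply Theorem~\ref{graph} to the given generators. If $\Lambda=\ZZ P$, then by \eqref{relation} Lemma~\ref{scalar} applies to $\phi:G_P\to G$. Hence $R=\phi(P)\in\ZZ P$.

If the generators $P_1,\ldots,P_s$ are $E$-linearly independent, then $G_P=G^s$ by \eqref{independent}. By \eqref{relation}, Lemma~\ref{scalar} applies to each $\phi\circ\iota_i:G\to G$. Hence $R=\sum_i(\phi\circ\iota_i)(P_i)\in\sum_i\ZZ P_i=\Lambda$.
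\end{proof}

\end{document}
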